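\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\E}{\mathbf E}
\newcommand{\LL}{\mathcal L}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{The Alexandrov--Fenchel Inequality for Random Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Random polytopes, mixed volumes, Alexandrov--Fenchel inequality, intrinsic volumes,
log-concavity, expected convex hull, Poisson point process, homeoid density}

\begin{abstract}
Take the convex hull of $n$ independent random points in $\RR^d$.
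We prove that its expected intrinsic volumes depend on the distributions of the points
as mixed volumes depend on convex bodies: they satisfy the Alexandrov--Fenchel inequality.
The only assumption is a finite mean.
It follows that the expected volume is log-concave in the distribution and in the number of points,
that the isoperimetric inequality holds between expectations,
and that the $d$-th root of the expected volume agrees, up to an absolute constant,
with that of an explicit deterministic body.
Finally, for every $n>d$, every convex body carries a unique distribution that maximizes the
expected volume. For the ball it is the uniform distribution on the sphere.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Most results on random polytopes concern either a special distribution or the limit of many points.
The $2$-sphere is the showcase for the first kind.
Write $V_k$ for the $k$-th intrinsic volume in $\RR^d$, \emph{normalized to be $1$ for the unit ball}.
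In $\RR^3$, for example, $V_1,V_2,V_3$ are the mean width, the area, and the volume,
each divided by that of the ball.
Let $X_n$ be the convex hull of $n$ independent points with distribution $\mu$, and set
$v_k(n,\mu)=\E[V_k(X_n)]$.
For the uniform distribution, $\sigma$, on $\SSS^2$,
Akopyan, Edelsbrunner, and Nikitenko \cite{AEN} give elementary proofs of
\begin{align}
  v_k(n,\sigma) &= \prod\nolimits_{i=1}^k \tfrac{n-i}{n+i}, \qquad k=1,2,3,
  \label{eq:sphere}
\end{align}
a special case of formulas in \cite{BMT,KTT}.
They ask for the geometry behind this expression and for what remains of it in higher dimensions.

The formula belongs to the sphere, but we show that it is governed by laws that hold
for all distributions.
In every dimension, for every $n$, and for all $\mu,\mu'$ with finite mean, we prove
\begin{align}
  v_k(n,(1-t)\mu+t\mu')^{1/n} &\geq (1-t)\,v_k(n,\mu)^{1/n}+t\,v_k(n,\mu')^{1/n},
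    \qquad 0\le t\le 1, \label{eq:BM}\\
  v_k(n,\mu)^2 &\geq v_k(n-1,\mu)\,v_k(n+1,\mu), \label{eq:in-n}\\
  v_k(n,\mu)^2 &\geq v_{k-1}(n,\mu)\,v_{k+1}(n,\mu). \label{eq:in-k}
\end{align}
The first is a Brunn--Minkowski inequality in which mixing distributions takes the place of adding bodies.
The third says that the classical inequalities between intrinsic volumes,
the isoperimetric inequality among them, survive taking the expectation of each term separately.
All three are instances of one Alexandrov--Fenchel inequality, Theorem~\ref{thm:main},
in which distributions of points and convex bodies enter on an equal footing.

We give two applications.
The first estimates the expectations when there is no formula.
Let $E_m$ be the \emph{expected hull} of $m\ge 2$ points.
This is the convex body whose support function in direction $u$ is $\E[\max_{i\le m}\scal{x_i}{u}]$,
so it is computed directly from the one-dimensional marginals of $\mu$.
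We prove
\begin{align}
  V_k(E_m) \;\leq\; v_k(km,\mu) \;\leq\; \left(\tfrac{m}{m-1}\right)^{km} V_k(E_m) \;\leq\; 4^k\,V_k(E_m).
  \label{eq:sandwich}
\end{align}
The second application shows that \eqref{eq:sphere} is extremal.
Among all distributions in the unit ball of $\RR^d$, and for every $n>k$,
the uniform distribution on the sphere is the only one that maximizes $v_k(n,\mu)$.
In particular, every distribution in the unit ball of $\RR^3$ satisfies
\begin{align}
  v_k(n,\mu) &\leq \prod\nolimits_{i=1}^k \tfrac{n-i}{n+i}, \qquad k=1,2,3, \quad n>k.
  \label{eq:extremal}
\end{align}

\medskip
Two cases of \eqref{eq:BM} were within reach before.
For $k=1$, it is an elementary statement about order statistics.
For $n=k+1$, the hull is a simplex, and its expected volume is a mixed volume of zonoids.
This goes back to Vitale \cite{Vit91}; see also \cite{KM,BBLM}.
The corresponding extremal problem for simplices is studied by Bj\"orck \cite{Bj} for two points,
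and by Bilyk et al.\ \cite{Bil} for the squared volume.
At the other end, Sch\"utt and Werner \cite{SW} find the density on the boundary of a convex body
that is best in the limit $n\to\infty$; see also \cite{Rei}.
Inequalities for every fixed $n$ are traditionally proved by Steiner symmetrization \cite{Gro,PP},
and they identify the \emph{minimizers} among bounded densities.
Estimates related to \eqref{eq:sandwich} are known for log-concave distributions \cite{DGT09,DGT13},
and lower bounds are known under much weaker assumptions \cite{GKKMR}.
We are not aware of earlier versions of \eqref{eq:BM}--\eqref{eq:in-k}, of the upper bound in
\eqref{eq:sandwich}, or of \eqref{eq:extremal} for general $n$, $k$, and $\mu$.

The proof has two steps.
If all but two of the points are frozen, then the volume of the hull \emph{is} a mixed volume,
in which each of the two free points occupies one argument.
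The classical Alexandrov--Fenchel inequality applies to it.
We then release the frozen points one at a time, using the spectral argument that
Shenfeld and van Handel \cite{SvH} give for mixed volumes,
and that also underlies the theory of Lorentzian polynomials \cite{ALOV,BH}.

\subsection*{Outline}
Section \ref{sec:examples} explains with examples why the inequalities do not follow
from their deterministic versions.
Section \ref{sec:hull} writes the volume of a convex hull as a mixed volume.
Section \ref{sec:main} proves the main theorem.
Section \ref{sec:intrinsic} derives \eqref{eq:BM}--\eqref{eq:in-k}, together with versions for
centrally symmetric polytopes and Poisson point processes.
Section \ref{sec:expected} compares the random polytope with the expected hull.
Section \ref{sec:optimal} studies the optimal distribution in a convex body,
and finds it for the ball and the ellipsoid.
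Section \ref{sec:discussion} lists open questions.

\section{Examples and Motivation}
\label{sec:examples}

Each factor in \eqref{eq:sphere} is log-concave in $n$ and decreasing in $i$,
which confirms \eqref{eq:in-n} and \eqref{eq:in-k} for the $2$-sphere.
For a Poisson point process with intensity $\varrho$ on $\SSS^2$, the expectation of $V_k$ is
$2\pi\varrho^{1/2}e^{-2\pi\varrho}\,\mathrm I_{k+1/2}(2\pi\varrho)$; see \cite{AEN}.
Here log-concavity in $k$ is the Tur\'an-type inequality
$\mathrm I_\nu^2\geq \mathrm I_{\nu-1}\mathrm I_{\nu+1}$ for modified Bessel functions.

One might suspect that these are only the classical inequalities, averaged over the realizations.
But averaging destroys them.
A ball with random radius $R$ has $\E[V_k]=\E[R^k]$, which is log-\emph{convex} in $k$.
Hence \eqref{eq:in-k} fails for this random body unless $R$ is essentially constant,
and any proof must use that a random polytope is spanned by independent points.

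Nor can the explanation be that random polytopes are concentrated.
Consider the distribution
\begin{align}
  \mu_\varepsilon &= (1-\varepsilon)\,\delta_0+\varepsilon\,\sigma ,
  \label{eq:rare}
\end{align}
in which $\sigma$ is uniform on $\SSS^{d-1}$.
For fixed $n>d$ and small $\varepsilon$, the hull is most likely a single point.
The expectation $v_k(n,\mu_\varepsilon)$ is of order $\varepsilon^k$,
and for each $k$ it is carried by a different rare event.
The example also shows that $v_k$ itself is not concave in $\mu$ if $k\geq2$,
so a root in \eqref{eq:BM} is needed.

\section{The Hull Lemma and Implications}
\label{sec:hull}

Throughout, $d\geq2$, $\BB$ is the unit ball in $\RR^d$, and $\kappa_d$ is its volume.
A \emph{convex body} is a non-empty compact convex set, possibly without interior.
We write $h_C$ for the support function of $C$, and $F(C,u)$ for its face in direction $u$.
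The notation $C[k]$ means that an argument is repeated $k$ times.
Thus $V_k(C)=V(C[k],\BB[d-k])/\kappa_d$, in which $V$ is the mixed volume.
We use four standard facts; see \cite[Chapters 5 and 7]{Sch}.
\begin{itemize}
  \item[(V1)] The mixed volume is symmetric, non-negative, continuous, monotone under inclusion,
    and Minkowski linear in each argument.
  \item[(V2)] $V(C,C_2,\ldots,C_d)=\frac1d\int h_C \diff S$, in which $S$ is a non-negative measure on
    $\SSS^{d-1}$ that depends on $C_2,\ldots,C_d$.
    For polytopes, $S$ has finite support, and its mass at $u$ is the $(d-1)$-dimensional
    mixed volume of $F(C_2,u),\ldots,F(C_d,u)$.
  \item[(V3)] A mixed volume vanishes iff, for some $i$, there are $i$ arguments whose Minkowski sum
    has dimension less than $i$.
  \item[(V4)] (Alexandrov--Fenchel) $V(C,C',\LL)^2\geq V(C,C,\LL)\,V(C',C',\LL)$
    for every list, $\LL$, of $d-2$ convex bodies.
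\end{itemize}
The \emph{expectation} of a random convex body, $X$, is the body $\E X$ with support function $\E[h_X]$.
By (V2), we have $\E[V(X,C_2,\ldots,C_d)]=V(\E X,C_2,\ldots,C_d)$.

The following identity is a special case of the known criteria for a mixed volume to equal the
volume of the convex hull of its arguments \cite{BS,Chen}. We include the short proof.

\begin{lemma}[Hull]
  \label{lem:hull}
  Let $1\leq j\leq k\leq d$, let $Q$ be a convex body, and let $\LL$ be a list of $d-k$ convex bodies.
  For points $x_1,\ldots,x_j$, set $A_i=\conv(Q\cup\{x_i\})$ and $P=\conv(Q\cup\{x_1,\ldots,x_j\})$. Then
  \begin{align}
    V(P[k],\LL) &= V(A_1,\ldots,A_j,Q[k-j],\LL).
    \label{eq:hull}
  \end{align}
\end{lemma}
\begin{proof}
  By continuity, we may assume that all bodies are polytopes.
  We replace the first $k$ arguments on the right by $P$, one after the other,
  and show that no step changes the value.
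  Let $C$ be the argument about to be replaced, so $Q\subseteq C\subseteq P$.
  By (V2), it suffices to show that the measure defined by the other $d-1$ arguments has no mass
  at a direction $u$ with $h_C(u)<h_P(u)$.

  For such $u$, the face $F(P,u)$ misses $C$, and therefore it misses $Q$.
  It is thus the convex hull of the points $x_i$ it contains.
  Let $J\neq\emptyset$ be the set of their indices, so $\dim F(P,u)\leq|J|-1$.
  For $i\in J$, the $i$-th argument is currently $A_i$ or $P$.
  It contains $x_i$, so it is not the argument being replaced,
  and its face in direction $u$ is a subset of $F(P,u)$.
  We have found $|J|$ faces in a common flat of dimension less than $|J|$.
  By (V3), the mass at $u$ is zero.
\end{proof}

Two implications will be useful.
Taking $j=1$ and using (V2), we get
\begin{align}
  V(\conv(Q\cup\{x\})[k],\LL) &= \tfrac1d\int\max\{h_Q(u),\scal xu\}\diff S(u),
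  \label{eq:one-point}
\end{align}
with $S$ independent of $x$. In particular, the left-hand side is a convex function of $x$.
Taking $j=k$ and independent copies, $x_1,\ldots,x_k$, of a random point $x$, we get
\begin{align}
  \E[V_k(\conv(Q\cup\{x_1,\ldots,x_k\}))] &= V_k(\E\conv(Q\cup\{x\})).
  \label{eq:vitale}
\end{align}
For $Q=\{0\}$ and $k=d$, this is Vitale's formula for the expected absolute determinant \cite{Vit91}.

\section{Points, Bodies, and Blanks}
\label{sec:main}

To get all our inequalities at once, we allow three kinds of arguments.
An \emph{item} is a point of $\RR^d$, a convex body, or the \emph{blank}, written $\ast$.
A point and a body that consists of one point are different items.

\subsection{Mixed Expectations}
Suppose a list of $N$ items consists of the points $x_1,\ldots,x_n$, the bodies $L_1,\ldots,L_j$,
and any number of blanks, in any order. Its \emph{value} is
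\begin{align}
  \Phi &= V(\conv\{x_1,\ldots,x_n\}[d-j],L_1,\ldots,L_j)
\end{align}
if $n\geq1$ and $j\leq d$, and it is $\Phi=0$ otherwise.
In words, each body claims one argument of the mixed volume, the convex hull of the points
fills the others, and the blanks are ignored.
The hull is contained in the sum of the segments $[0,x_i]$.
Expanding, and dropping the terms with a repeated segment, which vanish by (V3), we get
\begin{align}
  \Phi &\leq c\prod\nolimits_{i=1}^n(1+|x_i|),
  \label{eq:growth}
\end{align}
in which $c$ depends only on $d$ and on the bodies.

A \emph{mixture} is a finite non-negative measure on the items whose restriction to the points has
a finite first moment, and which charges only finitely many bodies.
We identify an item with its Dirac measure, and we call a difference of two mixtures a \emph{signed mixture}.
The \emph{mixed expectation} is the symmetric multilinear form
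\begin{align}
  M(\alpha_1,\ldots,\alpha_N) &= \int\Phi(a_1,\ldots,a_N)\diff\alpha_1(a_1)\cdots\diff\alpha_N(a_N),
\end{align}
which is finite by \eqref{eq:growth}.
If $X$ is the hull of $n\geq1$ independent points with distributions $\mu_1,\ldots,\mu_n$, then
\begin{align}
  M(\mu_1,\ldots,\mu_n,\BB[d-k],\ast,\ldots,\ast) &= \kappa_d\,\E[V_k(X)].
  \label{eq:dictionary}
\end{align}

\begin{theorem}[Alexandrov--Fenchel for Random Polytopes]
  \label{thm:main}
  Let $N\geq2$, let $\alpha$ be a signed mixture, let $\beta$ be a mixture,
  and let $\Gamma$ be a list of $N-2$ mixtures. Then
  \begin{align}
    M(\alpha,\beta,\Gamma)^2 &\geq M(\alpha,\alpha,\Gamma)\,M(\beta,\beta,\Gamma).
    \label{eq:main}
  \end{align}
\end{theorem}
For one point and $d$ bodies, this contains (V4).
The proof occupies the next two subsections.

\subsection{Two Free Items}
Fix a finite set of items, $I$.
Call a symmetric matrix $H$ with non-negative entries \emph{hyperbolic} if it has at most one
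positive eigenvalue, and write $H(v,w)$ for its bilinear form.
We recall three facts from linear algebra.
First, $H$ is hyperbolic if $H(v,v)\leq0$ for all $v$ in some hyperplane.
Second, a hyperbolic matrix satisfies
\begin{align}
  H(v,w)^2 &\geq H(v,v)\,H(w,w)\qquad\text{for all $v\in\RR^I$ and all $w\geq0$}.
  \label{eq:reverse}
\end{align}
Third, $H$ is hyperbolic if \eqref{eq:reverse} holds for all $v,w\geq0$.
Indeed, fix $w$ with positive entries.
The difference of the two sides does not change when we add a multiple of $w$ to $v$,
so the inequality holds for all $v$.
Unless $H=0$, we have $H(w,w)>0$, and thus $H(v,v)\leq0$ on the hyperplane $H(v,w)=0$.

\begin{lemma}[Two Free Items]
  \label{lem:two}
  For every list $Z$ of items, the matrix $H(a,b)=\Phi(a,b,Z)$, with $a,b\in I$, is hyperbolic.
\end{lemma}
\begin{proof}
  Let $Q$ be the convex hull of the points in $Z$, which may be empty.
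  Let $\LL$ be the list of bodies in $Z$, and write $d-k$ for its length.
  If $k<0$, then $H=0$. Three cases remain.

  \medskip
  First $k\geq2$. If $Q$ is empty, then $H=0$ by (V3).
  Otherwise, we assign a body to each item: $A_x=\conv(Q\cup\{x\})$ to a point $x$,
  $A_L=L$ to a body $L$, and $A_\ast=Q$ to the blank. We claim that
  \begin{align}
    H(a,b) &= V(A_a,A_b,Q[k-2],\LL).
  \end{align}
  If neither $a$ nor $b$ is a point, this is the definition of $\Phi$.
  If both are points, it is Lemma~\ref{lem:hull} with $j=2$.
  For a point and the blank, it is Lemma~\ref{lem:hull} with $j=1$.
  For a point and a body $L$, it is Lemma~\ref{lem:hull} with $j=1$,
  with $k-1$ in place of $k$, and with $L$ appended to $\LL$.
  Now (V4), applied to $\sum_a v_aA_a$ and $\sum_a w_aA_a$, gives \eqref{eq:reverse}
  for all $v,w\geq0$, so $H$ is hyperbolic.

  \medskip
  Second $k=1$. If $Q$ is empty, then the row of the blank is zero, and we discard it.
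  Let $I_0$ be the set of remaining items that are not bodies.
  For $a\in I_0$, let $h_a$ be the support function of $\conv(Q\cup\{a\})$, or of $Q$ if $a=\ast$.
  For $a,b\in I_0$ and bodies $L,L'$, we have
  \begin{align}
    H(a,b)=\tfrac1d\int\max\{h_a,h_b\}\diff S,\qquad H(a,L)=V(L,\LL),\qquad H(L,L')=0,
  \end{align}
  in which $S$ is the measure defined by $\LL$.
  Consider the hyperplane $\sum_{a\in I_0}v_a=0$, or any hyperplane if $I_0$ is empty.
  Since $2\max\{s,t\}=s+t+|s-t|$, the vectors in it satisfy
  \begin{align}
    H(v,v) &= \tfrac1{2d}\int\sum\nolimits_{a,b\in I_0}v_av_b\,|h_a-h_b|\diff S \;\leq\;0 .
  \end{align}
  The last step uses that $\sum_{a,b} v_av_b|t_a-t_b|=-2\int_\RR(\sum_{a:\,t_a\leq t}v_a)^2\diff t$
  whenever the $v_a$ add up to zero.

  \medskip
  Third $k=0$. The rows of the bodies are zero, and we discard them.
  All remaining entries equal $V(\LL)$, except that $H(\ast,\ast)=0$ if $Q$ is empty.
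  On the hyperplane $\sum_a v_a=0$, the value $H(v,v)$ is therefore $0$ or $-V(\LL)\,v_\ast^2$.
\end{proof}

\subsection{Releasing the Frozen Items}
We now assume that $I$ contains the blank as well as $d+1$ affinely independent points,
and that all bodies in $I$ have non-empty interior.
Let $Z$ be a list of items from $I$, let $\gamma_1,\ldots,\gamma_m$ be mixtures on $I$
that give positive weight to every item, and define
\begin{align}
  H(a,b) &= M(a,b,\gamma_1,\ldots,\gamma_m,Z),\qquad a,b\in I.
  \label{eq:H}
\end{align}
We say that $a$ and $b$ are \emph{joined} if $H(a,b)>0$, and that an item is \emph{active} if its row is not zero.

\begin{lemma}[Connectivity]
  \label{lem:connected}
  The graph of active items is connected.
\end{lemma}
\begin{proof}
  For a list of items, let $j$ be the number of its bodies.
  Let its \emph{rank}, $r$, be the maximum number of affinely independent points in it, and set $s=r+j$.
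  By (V3), the list has positive value iff $j\leq d$ and $s\geq d+1$.
  No item raises $s$ by more than one, and as long as $r\leq d$, some point of $I$ raises $r$. Hence
  \begin{align}
    H(a,b)>0 \quad\text{iff}\quad j(a,b,Z)\leq d\ \text{ and }\ s(a,b,Z)\geq d+1-m .
    \label{eq:joined}
  \end{align}
  Suppose this holds for $a,b$.
  It still holds if we replace $b$ by a point that raises the rank of $(a,Z)$,
  or by any point if this rank is already $d+1$.
  So every active item is joined to a point, and it remains to connect two active points, $x$ and $y$.

  Their existence implies $j(Z)\leq d$ and $g=d+1-m-s(Z)\leq2$.
  If $g\leq1$, take a point that raises the rank of $Z$, or any point if this rank is $d+1$.
  It is joined to both $x$ and $y$.
  If $g=2$, then $x$ and $y$ each raise the rank of $Z$.
  Either they raise it by two together, in which case they are joined,
  or the points in $(x,Z)$ and in $(y,Z)$ have the same affine hull.
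  In the latter case, $x$ and $y$ have the same neighbors by \eqref{eq:joined},
  and there is at least one.
\end{proof}

The next proof follows the Bochner method of \cite{SvH}.

\begin{lemma}[Averaging]
  \label{lem:averaging}
  The matrix \eqref{eq:H} is hyperbolic.
\end{lemma}
\begin{proof}
  We use induction on $m$, for all lists $Z$ at once. The case $m=0$ is Lemma \ref{lem:two}.
  For $m\geq1$, write $\gamma=\gamma_1$.
  For each $z\in I$, the matrix $H_z(a,b)=M(a,b,\gamma_2,\ldots,\gamma_m,z,Z)$ is hyperbolic by induction.
  The symmetry of $M$ gives
  \begin{align}
    H=\sum\nolimits_z\gamma(z)H_z \qquad\text{and}\qquad H_z(v,\gamma)=(Hv)_z .
  \end{align}
  If $z$ is not active, then $H_z(\gamma,\gamma)=(H\gamma)_z=0$, so $H_z=0$.
  If $z$ is active, then $(H\gamma)_z>0$, and \eqref{eq:reverse} gives
  $H_z(v,v)\leq(Hv)_z^2/(H\gamma)_z$.
  We may assume $H\ne0$ and restrict all vectors and matrices to the active items.
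  Letting $D$ be the diagonal matrix with entries $\gamma(z)/(H\gamma)_z$, and summing over $z$, we obtain
  \begin{align}
    \scal{v}{Hv} &\leq \scal{Hv}{DHv}\qquad\text{for all }v.
  \end{align}
  For the symmetric matrix $T=D^{1/2}HD^{1/2}$, this says $\scal{w}{Tw}\leq\scal{Tw}{Tw}$ for all $w$.
  So every eigenvalue of $T$ is either at most $0$ or at least $1$.

  On the other hand, $T$ has non-negative entries, it is irreducible by Lemma \ref{lem:connected},
  and it fixes the positive vector $D^{-1/2}\gamma$.
  By the Perron--Frobenius Theorem, $1$ is its largest eigenvalue, and it is simple.
  Hence $T$ has exactly one positive eigenvalue, and so does $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Suppose first that all mixtures have finite support.
  Enlarge the union of the supports to a set $I$ that contains the blank and $d+1$ affinely independent points.
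  Both sides of \eqref{eq:main} are continuous in the weights and in the bodies.
  We may therefore assume that the bodies have non-empty interior and that the mixtures in $\Gamma$
  are positive on $I$.
  The claim then follows from Lemma \ref{lem:averaging}, with empty $Z$, and from \eqref{eq:reverse}.

  In general, we push the measures on the points forward by maps $\pi_t\colon\RR^d\to\RR^d$ with finite image,
  such that $\pi_t(x)\to x$ as $t\to\infty$ and $|\pi_t(x)|\leq|x|+1$.
  The mixed expectations converge by \eqref{eq:growth} and dominated convergence.
\end{proof}

We will mostly use the theorem in the following form.

\begin{corollary}[Log-concave Sequences]
  \label{cor:sequence}
  Let $\alpha,\beta$ be mixtures, let $\Gamma$ be a list of mixtures, and set
  $w_i=M(\alpha[i],\beta[m-i],\Gamma)$ for $0\leq i\leq m$. Then
  \begin{align}
    w_i^2\geq w_{i-1}w_{i+1}\qquad\text{and}\qquad w_i^m\geq w_m^i\,w_0^{m-i}
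    \label{eq:sequence}
  \end{align}
  for $0<i<m$, and $\alpha\mapsto M(\alpha[m],\Gamma)^{1/m}$ is concave.
\end{corollary}
\begin{proof}
  The first inequality is Theorem \ref{thm:main}, and it implies the second if all $w_i$ are positive.
  If the total number of arguments is at most $d$, then all $w_i$ vanish by (V3).
  Otherwise, we make them positive by adding weight $\varepsilon$ on the blank and on $d+1$ affinely
  independent points to every mixture, and we let $\varepsilon\to0$. Finally,
  \begin{align}
    M(((1-t)\beta+t\alpha)[m],\Gamma) &= \sum\nolimits_i\tbinom mi t^i(1-t)^{m-i}w_i
      \;\geq\;\left((1-t)\,w_0^{1/m}+t\,w_m^{1/m}\right)^m. \qedhere
  \end{align}
\end{proof}

\section{Intrinsic Volumes}
\label{sec:intrinsic}

Different choices of $\alpha$ and $\beta$ in Corollary \ref{cor:sequence} give the three
inequalities of the Introduction.
From now on, all distributions are assumed to have a finite mean.

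\subsection{Independent Points}
Trading points for blanks changes the size of the sample.

\begin{theorem}[Sample Size]
  \label{thm:size}
  For $1\leq k\leq d$ and $n\geq2$, we have $v_k(n,\mu)^2\geq v_k(n-1,\mu)\,v_k(n+1,\mu)$.
\end{theorem}
\begin{proof}
  Take $\alpha=\mu$, $\beta=\ast$, $m=n+1$, and $\Gamma=\BB[d-k]$, and use \eqref{eq:dictionary}.
\end{proof}

Trading bodies for blanks changes the intrinsic volume.
Here the points need not be identically distributed.

\begin{theorem}[Isoperimetry in the Mean]
  \label{thm:iso}
  Let $X$ be the convex hull of $n\geq1$ independent points.
  For every convex body $L$, the sequence $\E[V(X[k],L[d-k])]$, with $0\leq k\leq d$, is log-concave.
  Furthermore,
  \begin{align}
    \E[V_1(X)]\;\geq\;\E[V_2(X)]^{1/2}\;\geq\;\ldots\;\geq\;\E[V_d(X)]^{1/d}.
    \label{eq:chain}
  \end{align}
\end{theorem}
\begin{proof}
  Let $\mu_1,\ldots,\mu_n$ be the distributions of the points.
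  For the first claim, take $\alpha=L$, $\beta=\ast$, $m=d$, and $\Gamma=(\mu_1,\ldots,\mu_n)$.
  For the second, let $2\le m\le d$, and take $\alpha=\BB$, $\beta=\ast$, and $\Gamma=(\mu_1,\ldots,\mu_n,\BB[d-m])$.
  Then $w_i=\kappa_d\,\E[V_{m-i}(X)]$ and $w_m=\kappa_d$.
  The inequality $w_1^m\geq w_mw_0^{m-1}$ reads $\E[V_{m-1}(X)]^m\geq\E[V_m(X)]^{m-1}$.
\end{proof}

In $\RR^3$, for example, the expected area, $A$, and the expected volume, $V$, of every such polytope
satisfy $A^3\geq36\pi V^2$.
Trading one distribution for another gives \eqref{eq:BM}, and here we also settle the case of equality.

\begin{theorem}[Concavity]
  \label{thm:concave}
  Let $1\leq k\leq d$ and $n>k$.
  Then $\mu\mapsto v_k(n,\mu)^{1/n}$ is concave on the probability distributions,
  and $\log v_k(n,\mu)$ is strictly concave on the set where $v_k(n,\mu)>0$.
\end{theorem}
\begin{proof}
  Concavity is Corollary \ref{cor:sequence} with $m=n$ and $\Gamma=\BB[d-k]$.
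  Suppose $\log v_k$ is affine on the segment from $\mu_0$ to $\mu_1$.
  Since $v_k^{1/n}$ is concave, $v_k$ must be constant on this segment.
  Set $\mu=\frac12(\mu_0+\mu_1)$ and $\nu=\mu_1-\mu_0$. We have to show that $\nu=0$.

  \medskip
  We begin with an observation about any form $H=M(\cdot,\cdot,\Gamma)$ with $H(\mu,\mu)>0$.
  By Theorem~\ref{thm:main}, $H$ is negative semi-definite on the signed mixtures $\alpha$ with $H(\alpha,\mu)=0$.
  An isotropic vector of a semi-definite form lies in its kernel,
  and every mixture is such an $\alpha$ plus a multiple of $\mu$. Therefore,
  \begin{align}
    H(\nu,\mu)=H(\nu,\nu)=0 \quad\text{implies}\quad H(\nu,\rho)=0\ \text{ for every mixture }\rho.
    \label{eq:kernel}
  \end{align}
  Call a pair $(m,\Gamma)$, with $m\geq2$, \emph{flat} if
  \begin{align}
    M(\mu[m],\Gamma)>0 \qquad\text{and}\qquad M(\nu,\mu[m-1],\Gamma)=M(\nu,\nu,\mu[m-2],\Gamma)=0.
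  \end{align}
  Differentiating twice at the midpoint of the segment, we see that $(n,\BB[d-k])$ is flat.

  We claim that if $(m,\Gamma)$ is flat, $m\geq3$, and $M(\mu[m-1],\rho,\Gamma)>0$ for a mixture $\rho$,
  then $(m-1,(\rho,\Gamma))$ is flat.
  By \eqref{eq:kernel}, we have $M(\nu,\rho',\mu[m-2],\Gamma)=0$ for every mixture $\rho'$.
  For $\rho'=\rho$, this is the first of the two required equations.
  For the second, consider the forms $H_i=M(\cdot,\cdot,\mu_i,\mu[m-3],\Gamma)$, with $i=0,1$.
  Since $\mu_i=\mu\mp\nu/2$, we have $H_i(\mu,\mu)=M(\mu[m],\Gamma)>0$.
  Taking $\rho'=\mu_i$, we get $H_i(\nu,\mu)=0$, and hence $H_i(\nu,\nu)\leq0$.
  But $H_0(\nu,\nu)+H_1(\nu,\nu)=2M(\nu,\nu,\mu[m-2],\Gamma)=0$, so both terms vanish.
  Now \eqref{eq:kernel} gives $H_0(\nu,\rho)=H_1(\nu,\rho)=0$.
  Their difference is $M(\nu,\nu,\mu[m-3],\rho,\Gamma)$, which proves the claim.

  \medskip
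  We apply the claim $n-k-1$ times with $\rho=\ast$, and then $k-1$ times with $\rho=\BB$.
  The required positivity holds at every step because the support of $\mu$ contains
  $k+1$ affinely independent points.
  We end with $m=2$ and $d-1$ balls.
  Since $V_1$ of a segment is proportional to its length, we conclude that
  $\iint|x-y|\diff\nu(x)\diff\nu(y)=0$.

  Up to a constant factor, $|x-y|$ is the invariant measure of the half-spaces that contain exactly one of $x$ and $y$.
  As $\nu$ has total mass zero, the double integral is therefore a negative multiple of the integral of
  $\nu(G)^2$ over all half-spaces $G$.
  So $\nu$ vanishes on almost all half-spaces.
  Hence its Fourier transform vanishes, and $\nu=0$.
\end{proof}

\subsection{Centrally Symmetric Polytopes}
The same method applies if every point comes with its antipode.

\begin{theorem}[Symmetric Hulls]
  \label{thm:symmetric}
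  Theorem \ref{thm:main} and Corollary \ref{cor:sequence} remain true if $\Phi$ is defined with
  $\conv\{0,\pm x_1,\ldots,\pm x_n\}$, for all $n\geq0$.
  Consequently, \eqref{eq:BM}--\eqref{eq:in-k} and \eqref{eq:chain} hold for the convex hull of
  independent points and their antipodes.
\end{theorem}
\begin{proof}
  In Lemma \ref{lem:hull}, let $Q=-Q$, and add $-x_i$ along with $x_i$ to both $A_i$ and $P$.
  A face of $P$ that misses $Q$ also misses the origin, so it contains at most one of $\pm x_i$.
  The bound $\dim F(P,u)\leq|J|-1$ thus persists, and so does the lemma.
  In Lemma \ref{lem:two}, the body $Q$ is now never empty, and nothing else changes.
  In Lemma \ref{lem:connected}, we replace affine hulls by linear hulls,
  and we let the rank be one plus the dimension of the linear hull.
  Finally, \eqref{eq:growth} holds with the segments $[-x_i,x_i]$,
  and in Corollary \ref{cor:sequence} the trivial case is that of fewer than $d$ arguments.
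\end{proof}

\subsection{Poisson Point Process}
Let $\mu$ be a finite measure on $\RR^d$ with finite first moment.
Write $p_k(\mu)$ for the expectation of $V_k$ for the hull of the Poisson point process with intensity measure $\mu$.
We set $V_k(\emptyset)=0$, also for $k=0$.

\begin{theorem}[Poisson Hulls]
  \label{thm:poisson}
  The function $\mu\mapsto p_k(\mu)$ is log-concave, and
  $p_k(\mu)^2\geq p_{k-1}(\mu)\,p_{k+1}(\mu)$ for $0<k<d$.
\end{theorem}
\begin{proof}
  Let $\lambda$ be the total mass of $\mu$.
  For $N>\lambda$, the mixture $\alpha_N=\frac1N\mu+(1-\frac\lambda N)\ast$ depends affinely on $\mu$.
  For $\lambda>0$, we have
  \begin{align}
    M(\alpha_N[N],\BB[d-k]) &= \kappa_d\sum\nolimits_{n\geq1}\tbinom Nn
      \left(\tfrac\lambda N\right)^n\left(1-\tfrac\lambda N\right)^{N-n}v_k(n,\mu/\lambda).
  \end{align}
  The binomial weights are at most $\lambda^n/n!$, and $v_k(n,\mu/\lambda)$ grows at most exponentially
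  by \eqref{eq:growth}.
  So the right-hand side converges to $\kappa_d\,p_k(\mu)$ as $N\to\infty$.
  By Corollary \ref{cor:sequence}, the left-hand side is log-concave in $\mu$.
  It is log-concave in $k$ by the same corollary with $\alpha=\BB$, $\beta=\ast$, and $\Gamma=\alpha_N[N]$.
  Both properties pass to the limit.
\end{proof}

\section{The Expected Hull}
\label{sec:expected}

Vitale's Brunn--Minkowski inequality for random sets \cite{Vit90} says
$\E[\vol(X)^{1/d}]\leq\vol(\E X)^{1/d}$.
A ball with random radius shows that the root cannot be dropped in general.
For random polytopes, it can.

\begin{theorem}[Expected Hull I]
  \label{thm:hullI}
  Let $X$ be the convex hull of $n\geq1$ independent points.
  Then $\E[V_k(X)]\leq V_k(\E X)$ for $1\leq k\leq d$.
\end{theorem}
\begin{proof}
  For $k=1$, the two sides are equal.
  For $k\ge2$, set $L=\E X+\varepsilon\BB$, and apply Corollary \ref{cor:sequence} with
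  $\alpha=L$, $\beta=\ast$, $m=k$, and $\Gamma=(\mu_1,\ldots,\mu_n,\BB[d-k])$.
  Then $w_0=\kappa_d\,\E[V_k(X)]$ and $w_k=\kappa_dV_k(L)>0$.
  Moreover, $w_{k-1}=V(\E X,L[k-1],\BB[d-k])\leq w_k$.
  So $w_0w_k^{k-1}\leq w_{k-1}^k\leq w_k^k$, which gives $w_0\leq w_k$. Now let $\varepsilon\to0$.
\end{proof}

For identically distributed points, the right comparison is with the expected hull of far fewer points,
namely about $n/k$. Recall that $E_m=\E X_m$.\begin{theorem}[Expected Hull II]
  \label{thm:hullII}
  Let $1\leq k\leq d$, $m\geq2$, and $n\geq km$. Then every distribution $\mu$ with finite mean satisfies
  \begin{align}
    V_k(E_m)\;\leq\; v_k(n,\mu)\;\leq\;\left(\tfrac m{m-1}\right)^n V_k(E_m).
  \end{align}
\end{theorem}
\begin{proof}
  First the lower bound.
  Let $P_1,\ldots,P_k$ be the hulls of $k$ disjoint groups of $m$ points each.
  By monotonicity, $V(P_1,\ldots,P_k,\BB[d-k])\leq\kappa_dV_k(X_n)$.
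  The $P_i$ are independent, so the expectation of the left-hand side is $\kappa_dV_k(E_m)$.

  \medskip
  Second the upper bound.
  If $V_k(E_m)=0$, then $E_m$ has width zero in $d-k+1$ independent directions.
  So does the support of $\mu$, and $v_k(n,\mu)=0$.
  We thus assume $V_k(E_m)>0$, and after a translation we assume that $\mu$ has mean zero.

  For a convex body $L$, let $u_i=\E[V_k(\conv(L\cup\{x_1,\ldots,x_i\}))]$.
  If $L$ is a polytope, we apply Corollary \ref{cor:sequence} to a sequence of length $n$, with $\alpha=\mu$ and $\beta=\ast$,
  and with $\Gamma$ consisting of the vertices of $L$, as points, and of $\BB[d-k]$. This gives
  \begin{align}
    u_n\,u_0^{n-1} &\leq u_1^n,
    \label{eq:tangent}
  \end{align}
  which extends to every $L$ by approximation.

  We choose $L=E_m$.
  Fix a direction $u$, and let $g_i$ be the support function of $E_i$ at $u$.
  The increment $g_{i+1}-g_i$ is the expected amount by which $\scal{x_{i+1}}{u}$ exceeds the maximum
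  over the first $i$ points, so it is non-increasing in $i$.
  Since $g_1=0$, we get $g_{m+1}\leq\frac m{m-1}g_m$.
  Together with Jensen's inequality, this yields
  \begin{align}
    \E[\max\{g_m,\scal xu\}]\;\leq\;g_{m+1}\;\leq\;\tfrac m{m-1}\,g_m .
  \end{align}
  Integrating against the measure in \eqref{eq:one-point}, with $Q=E_m$, we obtain $u_1\leq\frac m{m-1}u_0$.
  By \eqref{eq:tangent}, $v_k(n,\mu)\leq u_n\leq(\frac m{m-1})^nu_0$, and $u_0=V_k(E_m)$.
\end{proof}

\subsection*{Remark}
For $n=km$, the theorem places the $k$-th root of $v_k(n,\mu)/V_k(E_m)$ between $1$ and $(\frac m{m-1})^m$,
which decreases from $4$ to $e$.
Neither $1$ nor $e$ can be improved.
For the uniform distribution in a ball, the ratio tends to $1$ as $m\to\infty$.
For the distribution \eqref{eq:rare}, let $C$ be the expectation of the segment $[0,x]$, with $x$ uniform on the sphere.
As $\varepsilon\to0$, the ball $E_m$ is asymptotic to $m\varepsilon C$,
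and $v_d(dm,\mu_\varepsilon)$ is asymptotic to $\binom{dm}d\varepsilon^dV_d(C)$ by \eqref{eq:vitale}.
The ratio thus tends to $\binom{dm}d/m^d$.
Its $d$-th root tends to $(\frac m{m-1})^{m-1}$ as $d\to\infty$, and this tends to $e$ as $m\to\infty$.

\section{Optimal Distributions}
\label{sec:optimal}

How should we sample $n$ independent and identically distributed points from a convex body
to make their hull as large as possible?
The objective has degree $n$ in the distribution, but Theorem \ref{thm:concave} makes this a convex problem.

\subsection{Equilibrium}
Fix $1\leq k\leq d$ and $n>k$.
Define the \emph{potential} of $\mu$ as
$U_\mu(x)=\E[V_k(\conv(X_{n-1}\cup\{x\}))]$.
It is convex by \eqref{eq:one-point}, and its $\mu$-average is $v_k(n,\mu)$.

\begin{theorem}[Equilibrium]
  \label{thm:equilibrium}
  Let $K$ be a convex body with non-empty interior.
  Exactly one probability distribution on $K$ maximizes $v_k(n,\mu)$.
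  It is characterized by $v_k(n,\mu)>0$ and
  \begin{align}
    U_\mu(x) &\leq v_k(n,\mu)\qquad\text{for all }x\in K.
    \label{eq:frostman}
  \end{align}
\end{theorem}
\begin{proof}
  A maximizer exists by weak compactness, and the maximum is positive.
  The maximizer is unique by Theorem \ref{thm:concave}.
  The derivative of $v_k$ at $\mu$ in the direction of $\delta_x-\mu$ is $n(U_\mu(x)-v_k(n,\mu))$,
  so \eqref{eq:frostman} is necessary.
  Conversely, assume \eqref{eq:frostman}, and let $\mu'$ be another distribution on $K$.
  Corollary \ref{cor:sequence}, with $\alpha=\mu'$ and $\beta=\mu$, gives
  \begin{align}
    v_k(n,\mu')\,v_k(n,\mu)^{n-1}\;\leq\;\Big(\int U_\mu\diff\mu'\Big)^n\;\leq\; v_k(n,\mu)^n .
    \label{eq:sufficient}
  \end{align}
  Hence $v_k(n,\mu')\leq v_k(n,\mu)$.
\end{proof}

\subsection{Sphere and Ellipsoid}
The \emph{homeoid density} on the boundary of an ellipsoid is the image of the uniform distribution
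on the sphere under an affine map that takes the ball to the ellipsoid.

\begin{theorem}[Sphere]
  \label{thm:sphere}
  Let $1\leq k\leq d$ and $n>k$.
  Every distribution $\mu$ in the unit ball satisfies $v_k(n,\mu)\leq v_k(n,\sigma)$,
  with equality iff $\mu$ is the uniform distribution, $\sigma$, on $\SSS^{d-1}$.
  In an ellipsoid, the homeoid density is the unique maximizer of the expected volume for every $n>d$.
\end{theorem}
\begin{proof}
  The potential $U_\sigma$ is invariant under rotations, so on the sphere it equals its average, $v_k(n,\sigma)$.
  Being convex, it is no larger inside the ball.
  Thus $\sigma$ satisfies \eqref{eq:frostman}.
  The claim for the ellipsoid follows because affine maps preserve ratios of volumes.
\end{proof}

Together with \eqref{eq:sphere}, this proves \eqref{eq:extremal}.
In higher dimensions, the sharp bounds are the values computed in \cite{KTT}.
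Conditioning on the number of points, we see that the stationary process on the sphere is best among
all Poisson point processes in the ball with the same expected number of points.
By Theorem \ref{thm:symmetric}, the argument in \eqref{eq:sufficient} also shows that $\sigma$ is optimal
for centrally symmetric hulls, although it is no longer the only optimum.

We finally let the body vary as well.
The proof combines Theorem \ref{thm:sphere} with the symmetrization that Macbeath \cite{Mac}
uses for deterministic polytopes.

\begin{theorem}[Minimax]
  \label{thm:minimax}
  Let $n>d$. With $K$ ranging over the convex bodies with non-empty interior in $\RR^d$,
  and $\mu$ over the distributions on $K$, we have
  \begin{align}
    \min_K\;\max_\mu\;\frac{\E[\vol(X_n)]}{\vol(K)} &= v_d(n,\sigma).
  \end{align}
  For $d=3$, this value is $\frac{n-1}{n+1}\frac{n-2}{n+2}\frac{n-3}{n+3}$.
\end{theorem}
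\begin{proof}
  Write $\Psi(K)$ for the maximum of $\E[\vol(X_n)]$ over the distributions on $K$.
  Theorem \ref{thm:sphere} gives $\Psi(\BB)=\kappa_d\,v_d(n,\sigma)$.
  It remains to show $\Psi(K)\geq\Psi(\BB)$ whenever $\vol(K)=\kappa_d$.

  Let $K^*$ be the Steiner symmetral of $K$ in direction $u$.
  For $x\in K^*$, let $c(x)$ be the $u$-coordinate of the midpoint of the chord of $K$ on the line $x+\RR u$.
  The maps $T_\pm(x)=x\pm c(x)u$ take $K^*$ to $K$ and to its mirror image.
  By a theorem of Rogers and Shephard \cite{RS}, the volume of the hull of the points $x_i+t\,c(x_i)u$
  is a convex function of $t$.
  Comparing $t=0$ with $t=\pm1$ and taking expectations, we get $\Psi(K^*)\leq\Psi(K)$.
  A suitable sequence of symmetrals converges to $\BB$, so its members eventually contain $(1-\varepsilon)\BB$.
  Hence $\Psi(K)\geq(1-\varepsilon)^d\,\Psi(\BB)$ for every $\varepsilon>0$.
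\end{proof}

\section{Discussion}
\label{sec:discussion}

A point added to a convex hull behaves like one argument of a mixed volume,
and independence lets this observation survive averaging.
The resulting inequalities hold for every distribution and every number of points,
and they identify the formulas for the $2$-sphere as the solution of an extremal problem.
They do not decide the deterministic problem of placing $n$ points optimally on the sphere,
for which we refer to \cite{AEN,HL,Hoe,Mul}.
We close with some open questions.
\medskip
\begin{enumerate}
  \item[1.] Is there an absolute constant $c$ such that $v_d(n,\mu)\leq V_d(E_m)$ whenever $m\geq cn/d$ and $m\ge2$?
    This would move the constant in \eqref{eq:sandwich} from the volume to the number of points.
  \item[2.] For a smooth body with positive curvature and $k=d$, does the optimal distribution of
    Theorem \ref{thm:equilibrium} converge to the normalized affine surface area measure as $n\to\infty$?
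    The results in \cite{SW} suggest that it does.
  \item[3.] Do two independent random polytopes, $X$ and $Y$, satisfy
    $\E[\vol(X+Y)]^{1/d}\geq\E[\vol(X)]^{1/d}+\E[\vol(Y)]^{1/d}$?
    Theorem \ref{thm:iso} gives this when one of them is deterministic.
  \item[4.] What are the cases of equality in Theorem \ref{thm:main},
    beyond the one settled in Theorem \ref{thm:concave}?
  \item[5.] Does the uniform distribution on $\SSS^2$ also maximize the expected total edge length,
    which is computed in \cite{AEN} but is not a mixed volume?
\end{enumerate}

\end{document}
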